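# Real and complex interpolation of operator $L_p$-spaces: a proof by one column of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Xu showed that, for $p\ne2$, real interpolation gives $L_p$ an operator space structure different from the natural one. We give a short direct proof: an explicit column of projections has norm of order $m^{1/p}$ in the first structure and $m^{1/2}$ in the second. No Khintchine inequality or reiteration theorem is needed. We also determine exactly when the two structures agree. This corrects the original statement, which fails for certain traces on products of matrix algebras.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a trace $\tau$. Traces are always normal, semifinite and faithful. Let $1<p<\infty$, and let $p'$ be the conjugate index. The space $L_p(\mathcal M,\tau)$ has two operator space structures:
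$$L_p=(L_\infty,L_1)_{1/p},\qquad L_{p,p}=(L_\infty,L_1)_{1/p,\,p}.$$
The first is Pisier's natural structure [P1, P2]. The second comes from Xu's real interpolation method [X]. We write $L_{p,p}=L_p$ if the identity is a complete isomorphism.

### Known results

Equality holds for $p=2$, and Xu asked whether it holds for other $p$ [X, Problem 6.1]. The main theorem of Junge and Xu [JX, Theorem 1] states:

> **(JX)** If $p\neq2$, then $L_{p,p}=L_p$ if and only if $\mathcal M$ is finite dimensional.

Their proof is the only one I know of. It uses:

1. type decomposition, conditional expectations and approximation, to reduce to $L_\infty[0,1]$;
2. Xu's reiteration theorem, to move the endpoints away from $1$ and $\infty$;
3. the noncommutative Khintchine inequalities and the complete boundedness of the Rademacher projection;
4. iterated complex interpolation, to identify spaces of Rademacher columns with Schatten classes;
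5. real interpolation of Schatten classes, and the fact that $S_{2,p}\ne S_2$.

### What is new

The proof in Section 3 uses none of these five steps. It works directly in $\mathcal M$ and at the original endpoints, and it treats $p<2$ and $p>2$ together. Beyond the basic properties of the norms, it needs only Young's inequality $\ell_1*\ell_p\subset\ell_p$.

The statement (JX) also needs a correction, because the answer can depend on the trace.

**Definition.** The trace $\tau$ is *lacunary* if there is $N$ such that, for every $k\in\mathbb Z$, every family of mutually orthogonal projections with traces in $[2^{-k},2^{1-k})$ has at most $N$ members.

**Theorem.** *Let $1<p<\infty$ and $p\ne2$. Then $L_{p,p}(\mathcal M,\tau)=L_p(\mathcal M,\tau)$ if and only if $\tau$ is lacunary.*

**Corollary.** *Let $\mathcal M$ be semifinite, $1<p<\infty$ and $p\neq2$.*

*(a) $\mathcal M$ is finite dimensional if and only if $L_{p,p}=L_p$ for every trace on $\mathcal M$.*

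*(b) Statement (JX) holds for each individual trace on $\mathcal M$, unless $\mathcal M\cong\prod_{i=1}^\infty M_{n_i}$ with $\sup_i n_i<\infty$. On such a product it holds for the standard trace $\sum_i\mathrm{Tr}$, and it fails precisely for the lacunary traces.*

Thus we prove (JX) in every case in which it is true.

The exception does occur. Take $\mathcal M=\ell_\infty$ and $\tau(f)=\sum_{i\ge1}2^{-i}f(i)$. A projection with trace in $[2^{-k},2^{1-k})$ is supported in $\{i\ge k\}$, a set of measure at most $2^{1-k}$. So $\tau$ is lacunary with $N=2$, and $L_{p,p}=L_p$ although $\mathcal M$ is infinite dimensional. The step of [JX] that misses this is the passage from $\ell_\infty$ to $L_\infty[0,1]$, which is valid for counting measure but not for arbitrary weights.

**Credit.** Formula (1) below, and the idea of testing it on columns, come from [X, Proposition 6.3] and [JX]. Estimates like (3) appear in [JX, Lemma 8], where they serve a different theorem. The convolution arguments are classical in real interpolation [BL, §§3.3 and 5.6]. The new idea is to stack $m$ partitions of the same projection, at $m$ different scales, in one column.

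## 2. The norms

For an operator space $E$ and $1<r<\infty$, the space $S_r^n(E)$ is $M_n(E)$ with the norm
$$\|x\|_{S_r(E)}=\inf\big\{\|a\|_{2r}\,\|v\|_{M_n(E)}\,\|b\|_{2r}:\ x=avb,\ \ a,b\in M_n\big\},$$
where $\|\cdot\|_{2r}$ is the Schatten norm [P1, Theorem 1.5].

As usual, $L_1$ is the predual of $\mathcal M^{\rm op}$. Thus $\|z\|_{M_n(L_1)}$ is the cb norm of the map $y\mapsto[\tau(z_{ij}y)]$ from $\mathcal M^{\rm op}$ to $M_n$. Put $\tau_n=\mathrm{Tr}\otimes\tau$.

We use the following standard facts [P1, Chapters 1–2], [P2, Chapter 7].

- **(F1)** $\|T\|_{cb}=\sup_n\|\mathrm{id}\otimes T:S_p^n(E)\to S_p^n(F)\|$ for every linear map $T:E\to F$.
- **(F2)** $S_p^n(L_p)=L_p(M_n(\mathcal M),\tau_n)$ isometrically.
- **(F3)** $S_p^n(\cdot)$ commutes isometrically with subspaces, quotients and $\ell_p$-sums.
- **(F4)** (Duality.) $|\tau_n(yz)|\le\|y\|_{S_r(L_\infty)}\|z\|_{S_{r'}(L_1)}$ for $1<r<\infty$.

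By definition ([X]; see also [U, §2.3.2]), $L_{p,p}$ is the space of constant sequences in the $\ell_p$-sum over $j\in\mathbb Z$ of the spaces $2^{-j/p}(L_\infty+_p2^jL_1)$. Here $tE$ is $E$ with all matrix norms multiplied by $t$, and $E+_pF$ is the quotient of $E\oplus_pF$ given by addition.

For $x\in M_n(L_\infty+L_1)$, set
$$K(t,x)=\inf_{x=y+z}\big(\|y\|_{S_p(L_\infty)}+t\|z\|_{S_p(L_1)}\big).$$
Applying (F3) to the definition gives
$$\tfrac12\|x\|_K\le\|x\|_{S_p(L_{p,p})}\le\|x\|_K,\qquad \|x\|_K:=\big\|\big(2^{-j/p}K(2^j,x)\big)_{j\in\mathbb Z}\big\|_{\ell_p}.\tag{1}$$
The factor $\frac12$ comes from replacing $(\alpha^p+\beta^p)^{1/p}$ by $\alpha+\beta$ in the definition of $K$.

By (F1), $L_{p,p}=L_p$ if and only if $\|\cdot\|_K$ and $\|\cdot\|_{S_p(L_p)}$ are equivalent, uniformly in $n$.

We shall use the summable sequence
$$g(l)=\min(2^{-l/p},2^{l/p'})\quad(l\in\mathbb Z),\qquad G=\sum_l g(l).$$

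## 3. The main argument

Suppose that $\tau$ is not lacunary and $p\ne2$. We show that $L_{p,p}\ne L_p$.

**The column.** Fix $m\ge1$, and choose $4^m$ orthogonal projections with traces in a single interval $[2^{-l},2^{1-l})$. Multiplying $\tau$ by $2^s$, with $s\in\mathbb Z$, multiplies both $\|\cdot\|_K$ and $\|\cdot\|_{S_p(L_p)}$ by $2^{s/p}$. So we may assume that the interval is $[4^{-m},2\cdot4^{-m})$. The sum $q$ of the projections then satisfies $1\le\tau(q)\le2$.

For each $k=1,\dots,m$, divide these projections into $4^k$ groups of equal size and sum each group. This gives orthogonal decompositions
$$q=\sum_{i=1}^{4^k}q_{k,i},\qquad \tau(q_{k,i})\le2\cdot4^{-k}.$$
Let $x$ be the square matrix, of size $n=4+\dots+4^m$, whose first column lists all the $q_{k,i}$ and whose other entries vanish. Write $x=u_1+\dots+u_m$, where $u_k$ keeps only the entries of level $k$. Then
$$u_k^*x=u_k^*u_k=e_{11}\otimes q,\qquad x^*x=m\,e_{11}\otimes q.$$
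By (F2),
$$\|x\|_{S_p(L_p)}=m^{1/2}\,\tau(q)^{1/p}.\tag{2}$$

**One level.** For $1<r<\infty$ and $u\in\{u_k,u_k^*\}$, we claim that
$$\|u\|_{S_r(L_\infty)}\le2^{k/r},\qquad \|u\|_{S_r(L_1)}\le2\cdot2^{-k/r'}.\tag{3}$$

First, $\|u\|_{M_n(L_\infty)}=1$, because $u$ is a partial isometry.

Next, the map $y\mapsto\mathrm{diag}(\tau(q_{k,i}y))_i$ is a direct sum of functionals of norm at most $2\cdot4^{-k}$, so its cb norm is at most $2\cdot4^{-k}$. Multiply it by the column or row of $4^k$ ones, which has norm $2^k$. This gives $\|u\|_{M_n(L_1)}\le2\cdot2^{-k}$.

Finally, $u=aub$ for scalar projections $a,b$, one of rank $4^k$ and one of rank $1$. Since $\|a\|_{2r}\|b\|_{2r}=2^{k/r}$, both bounds in (3) follow.

**Upper bound.** By the triangle inequality and (3) with $r=p$,
$$2^{-j/p}K(2^j,x)\le2^{-j/p}\sum_{k=1}^m\min\big(2^{k/p},\,2\cdot2^j2^{-k/p'}\big)\le2\sum_{k=1}^m g(j-k).$$
Young's inequality gives $\|x\|_K\le2G\,m^{1/p}$.

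**Lower bound.** Let $1\le k\le m$, and let $x=y+z$ with $y\in M_n(L_\infty)$ and $z\in M_n(L_1)$. By (F4) and (3) with $r=p'$,
$$1\le\tau(q)=\tau_n(u_k^*y)+\tau_n(u_k^*z)\le2\cdot2^{-k/p}\big(\|y\|_{S_p(L_\infty)}+2^k\|z\|_{S_p(L_1)}\big).$$
Hence $2^{-k/p}K(2^k,x)\ge\frac12$ for each of these $m$ values of $k$. Together with the upper bound, this gives
$$\tfrac12\,m^{1/p}\le\|x\|_K\le2G\,m^{1/p}.\tag{4}$$

Since $m$ is arbitrary and $p\ne2$, (2) and (4) show that the two norms are not uniformly equivalent. Thus $L_{p,p}\ne L_p$. ∎

**Remark.** The argument is quantitative. For counting measure on $D\ge4$ points, take $m=\lfloor\log_4D\rfloor$. If $p>2$, the identity $L_{p,p}\to L_p$ has cb norm at least $c_p(\log D)^{|1/2-1/p|}$. If $p<2$, its inverse satisfies the same bound.

## 4. Lacunary traces

In finite dimensions every linear map is completely bounded, so $L_{p,p}=L_p$ trivially. This section identifies the infinite dimensional exceptions and proves equality for them.

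### Structure

Suppose that $\tau$ is lacunary with constant $N$. Then every nonzero projection dominates a minimal one. Otherwise there would be a nonzero projection of finite trace with no minimal subprojection, and it would split into $N+1$ projections of equal trace. So $\mathcal M$ is atomic:
$$\mathcal M=\prod_iB(H_i),\qquad\tau=\sum_iw_i\,\mathrm{Tr},\qquad0<w_i<\infty.$$
Put $I_k=\{i:2^{-k}\le w_i<2^{1-k}\}$. Lacunarity gives
$$\sum_{i\in I_k}\dim H_i\le N\qquad(k\in\mathbb Z).\tag{5}$$
In particular, $\mathcal M$ is a finite or countable product of matrix algebras of size at most $N$.

### Proof that $L_{p,p}=L_p$

Let $F_k$ be the set of matrix units of the algebras $B(H_i)$ with $i\in I_k$. By (5), $|F_k|\le N^2$. Every $x\in M_n(L_\infty+L_1)$ is determined by its central components
$$x_k=\sum_{f\in F_k}c_f(x)\otimes f,\qquad c_f(x)\in M_n.$$
Define the seminorm $a_k(x)=\max_{f\in F_k}\|c_f(x)\|_p$, with $a_k=0$ if $F_k$ is empty.

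Let $1\le r\le\infty$. A matrix unit of $B(H_i)$ has norm $w_i^{1/r}$ in $L_r$, and its coefficient functional has norm $w_i^{-1/r}$. For maps from or into $\mathbb C$, the cb norm equals the norm. So (F1) and the triangle inequality give
$$2^{-k/r}a_k(x)\le\|x\|_{S_p(L_r)},\qquad\|x_k\|_{S_p(L_r)}\le2N^2\,2^{-k/r}a_k(x).\tag{6}$$
Here a norm is $+\infty$ outside its space.

Put $b_k=2^{-k/p}a_k(x)$. We compare both norms of $x$ with $\|b\|_{\ell_p}$.

By (F2), $\|x\|_{S_p(L_p)}^p=\sum_k\|x_k\|_{S_p(L_p)}^p$. Applying (6) with $r=p$ to each $x_k$, we get
$$\|b\|_{\ell_p}\le\|x\|_{S_p(L_p)}\le2N^2\|b\|_{\ell_p}.\tag{7}$$

With $r=\infty$ and $r=1$, (6) gives
$$a_j(x)\le K(2^j,x)\le2N^2\sum_k\min(1,2^{j-k})\,a_k(x).$$
For the left inequality, use $a_j(y+z)\le a_j(y)+a_j(z)$. For the right one, take $y=\sum_{k\le j}x_k$ and $z=\sum_{k>j}x_k$. These series converge absolutely in $S_p^n(L_\infty)$ and $S_p^n(L_1)$, respectively, whenever the right side is finite.

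Multiplying by $2^{-j/p}$ yields $b_j\le2^{-j/p}K(2^j,x)\le2N^2(g*b)_j$. By Young's inequality,
$$\|b\|_{\ell_p}\le\|x\|_K\le2N^2G\,\|b\|_{\ell_p}.\tag{8}$$

The constants in (7) and (8) do not depend on $n$, so $L_{p,p}=L_p$. Together with Section 3, this proves the Theorem. ∎

### Proof of the Corollary

Every trace on a finite dimensional algebra is lacunary. By (5), an infinite dimensional algebra with a lacunary trace has the form $\prod_{i=1}^\infty M_{n_i}$ with $\sup_i n_i<\infty$. The standard trace on such a product is not lacunary, because there are infinitely many orthogonal projections of trace $1$. Both parts now follow from the Theorem. ∎

## References

[BL] J. Bergh and J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[JX] M. Junge and Q. Xu, *Notes on real interpolation of operator $L_p$-spaces*, arXiv:2107.08404 (2021).

[P1] G. Pisier, *Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps*, Astérisque 247 (1998).

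[P2] G. Pisier, *Introduction to Operator Space Theory*, London Math. Soc. Lecture Note Series 294, Cambridge University Press, 2003.

[U] F. Uygul, *A representation theorem for completely contractive dual Banach algebras*, arXiv:math/0702200 (2007).

[X] Q. Xu, *Interpolation of operator spaces*, J. Funct. Anal. 139 (1996), 500–539.
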